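\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Whitney extension theorems for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(f,G)$ be a $1$-jet on a subset of $\Rn$. We give a necessary and sufficient condition for $(f,G)$ to extend to a convex function $F$ on $\Rn$ with $\det D^2F$ between two positive constants, and we control these constants in an affine invariant way. In the plane the condition involves four points at a time, so a finiteness principle holds. For $n\geq 3$ we show that there is no finiteness principle. We also prove that the potential of an optimal transport map between convex domains, with densities bounded above and below, always extends to such an entire solution. Further applications are a four-point extension theorem for convex functions with doubling Monge--Amp\`ere measure, and a criterion for interpolation by convex bodies of pinched Gauss curvature.
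\end{abstract}

\maketitle

\section{Introduction and main results}

In all that follows $n\geq 2$, and $E\subseteq\Rn$ has at least two points. A \emph{jet} on $E$ is a pair of maps $f:E\to\R$, $G:E\to\Rn$. A differentiable function $F$ \emph{extends} the jet if $F=f$ and $\nabla F=G$ on $E$. The Monge--Amp\`ere measure of a convex function $F$ is $\mu_F(B)=|\partial F(B)|$, where $|\cdot|$ is Lebesgue measure. For $\Lambda\geq1$, let $\M_n(\Lambda)$ be the class of convex functions $F:\Rn\to\R$ such that
$$
\Lambda^{-1}\leq\det D^2F\leq\Lambda
$$
in the sense of Alexandrov, that is, $\Lambda^{-1}|B|\leq\mu_F(B)\leq\Lambda|B|$ for all Borel sets $B$. This class is closed under locally uniform limits. By Caffarelli's theorems \cite{C90,C91}, its members are strictly convex and $C^1$; see \cite{Figalli} for these facts. They need not be $C^{1,1}$ \cite{Wang}.

The theorems of Whitney and Glaeser \cite{Whitney,Glaeser} describe the jets that have $C^1$ or $C^{1,\omega}$ extensions. Azagra and Mudarra \cite{AM} found the corresponding conditions for convex extensions, and named Monge--Amp\`ere equations among the motivations for such results. Their theorems have since been carried over to Hilbert spaces \cite{ALM} and, in the $C^1$ case, to unbounded sets \cite{AM2} and sharp Lipschitz constants \cite{Mudarra}. Drake \cite{Drake} proved a finiteness principle, in the sense of Brudnyi--Shvartsman and Fefferman \cite{BS,Fefferman}, for strongly convex $C^{1,1}$ functions. In all these results smoothness is measured in a norm that is fixed in advance, and the extension is not required to solve any equation.

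Here we solve the extension problem for the Monge--Amp\`ere equation itself: which jets come from a function in $\M_n(\Lambda)$? We know of no earlier result on this question for general sets. The new difficulty is that no norm is given. The class $\M_n(\Lambda)$ is invariant under $SL_n(\R)$, and the sections of a solution resemble ellipsoids whose shapes vary, without bound, with the point and the scale. These ellipsoids have to be recovered from the data.

Let us introduce our conditions. Write
$$
D(x,y)=f(x)-f(y)-\langle G(y),x-y\rangle .
$$
The first condition, with a constant $M$, is
$$
0<\langle G(x)-G(y),x-y\rangle\leq M\,D(x,y)\quad\textrm{for all distinct }x,y\in E. \eqno(S)
$$
Put $\delta(x,y)=\langle G(x)-G(y),x-y\rangle^{1/2}$, so that $\delta(x,y)^2=D(x,y)+D(y,x)$. A \emph{pair} is a two-point subset $e=\{x,y\}$ of $E$. Two pairs are \emph{adjacent} if they intersect. We set
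$$
\delta_e=\delta(x,y),\quad v_e=\frac{x-y}{\delta_e},\quad p_e=\frac{G(x)-G(y)}{\delta_e},\quad [e:e']=\max\Big\{\frac{\delta_e}{\delta_{e'}},\frac{\delta_{e'}}{\delta_e}\Big\}.
$$
The vectors $v_e,p_e$ are defined up to a common sign, and $\langle p_e,v_e\rangle=1$.

A \emph{diagram} on $E$ is a finite graph $\Gamma$, with multiple edges allowed, such that:
\begin{itemize}
\item each node is black or white, and each edge joins nodes of different colors;
\item each node has degree $1$ or $n$;
\item each node $a$ is labelled by a pair $e_a$, and the two ends of every edge have adjacent labels.
\end{itemize}
Place $v_{e_a}$ at each black node $a$ of degree $1$, and $p_{e_a}$ at each white node $a$ of degree $1$. At each node of degree $n$ place the Levi-Civita tensor $\eps$, whose entry $\eps_{i_1\dots i_n}$ is the determinant of the coordinate vectors $\e_{i_1},\dots,\e_{i_n}$. Contracting indices along all the edges gives a real number $\langle\Gamma\rangle$, defined up to sign. Apart from the labels, these are the tensor diagrams of classical invariant theory; see \cite{FP}. Our second condition, with constants $M\geq1$ and $0<\beta<1$, is
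$$
|\langle\Gamma\rangle|\leq\prod_{\textrm{edges }ab}\big(M\,[e_a:e_b]^{\beta}\big)\quad\textrm{for every diagram }\Gamma\textrm{ on }E. \eqno(MA)
$$
For instance, a single edge gives a bound for $\langle p_e,v_{e'}\rangle$. The two stars with $n$ edges give bounds for $\det(v_{e_1},\dots,v_{e_n})$ and $\det(p_{e_1},\dots,p_{e_n})$.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $E\subseteq\Rn$ is finite, or is not contained in an affine hyperplane. A jet on $E$ extends to a function in $\M_n(\Lambda)$ for some $\Lambda$ if and only if it satisfies $(S)$ and $(MA)$ for some $M$ and some $\beta<1$. In one direction $M$ and $\beta$ depend only on $n,\Lambda$. In the other, $\Lambda$ depends only on $n,M,\beta$.
\end{theorem}

Infinite subsets of a hyperplane are covered by Remark \ref{flat}. Since $(MA)$ does not involve $f$, we also get a counterpart of Rockafellar's theorem on cyclic monotonicity \cite[Theorem 24.8]{Rockafellar} for maps of bounded volume distortion.

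\begin{corollary}
Let $E$ be as in Theorem \ref{main}, and let $G:E\to\Rn$ be strictly monotone. Then $G$ is the restriction of $\nabla F$, for some $\Lambda$ and some $F\in\M_n(\Lambda)$, if and only if there are $M$ and $\beta<1$ such that $(MA)$ holds and
$$
\sum_{i=0}^{l-1}\delta(x_i,x_{i+1})^2\leq M\sum_{i=0}^{l-1}\langle G(x_i),x_i-x_{i+1}\rangle
$$
for every cycle $x_0,\dots,x_l=x_0$ in $E$.
\end{corollary}
\begin{proof}
Summing $(S)$ along a cycle gives the inequality. Conversely, let $f(x)$ be the supremum of $\sum_i\big(\langle G(x_i),x_{i+1}-x_i\rangle+\delta(x_i,x_{i+1})^2/M\big)$ over all chains from a fixed point of $E$ to $x$. Closing the chain shows that $f(x)$ is finite, and $(f,G)$ satisfies $(S)$.
\end{proof}

In the plane the diagrams can be dispensed with. For arbitrary pairs $e,e'$, let $R(e,e')$ be the largest value of $\delta$ between points of $e\cup e'$, and put $\Delta(e,e')=R(e,e')^2/(\delta_e\delta_{e'})$. Consider the four-point conditions
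$$
|\langle p_e,v_{e'}\rangle|\leq M\Delta(e,e')^\beta\quad\textrm{for all pairs }e,e', \eqno(CW_4)
$$
and, when $n=2$,
$$
|\det(v_e,v_{e'})|+|\det(p_e,p_{e'})|\leq M\Delta(e,e')^\beta\quad\textrm{for all pairs }e,e'. \eqno(MA_4)
$$

\begin{theorem}\label{plane}
For $n=2$, Theorem \ref{main} remains true with $(MA)$ replaced by $(CW_4)$ and $(MA_4)$. In particular, let $E\subseteq\R^2$ be finite or not contained in a line. If the restriction of a jet to every set of at most four points extends to a function in $\M_2(\Lambda)$, then the whole jet extends to a function in $\M_2(\Lambda')$, with $\Lambda'$ depending only on $\Lambda$.
\end{theorem}

In higher dimensions, diagrams of unbounded size are really needed.

\begin{theorem}\label{failure}
Let $n\geq3$. There is $\Lambda_0=\Lambda_0(n)$ with the following property. For every $k$ and every $\Lambda$, some jet on a finite subset of $\Rn$ has no extension in $\M_n(\Lambda)$, although its restriction to every set of at most $k$ points has an extension in $\M_n(\Lambda_0)$.
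\end{theorem}

So the finiteness principle for the Monge--Amp\`ere equation holds for $n=2$ and for no larger $n$. These statements concern jets. We do not treat the problem in which only $f$ is prescribed, and we do not look for the best constants.

All our proofs pass through a second criterion, valid for every set. For a positive definite matrix $A$ write $|v|_A=\langle Av,v\rangle^{1/2}$ and $|p|_A^*=\langle A^{-1}p,p\rangle^{1/2}$. A \emph{field of ellipsoids} for $(f,G)$, with constants $M$ and $\beta<1$, is a family of real positive definite matrices $A_e$, indexed by the pairs, such that
\begin{align*}
&(E1)& &|v_e|_{A_e}\leq M\ \textrm{ and }\ |p_e|^*_{A_e}\leq M\ \textrm{ for every pair }e;\\
&(E2)& &|v|_{A_e}\leq M[e:e']^\beta\,|v|_{A_{e'}}\ \textrm{ for all adjacent }e,e'\textrm{ and all }v\in\Rn.
\end{align*}
The field is \emph{unimodular} if $\det A_e=1$ for all $e$.

\begin{theorem}\label{fields}
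A jet on an arbitrary set $E\subseteq\Rn$ extends to a function in $\M_n(\Lambda)$ for some $\Lambda$ if and only if it satisfies $(S)$ and has a unimodular field of ellipsoids. The constants depend on each other as in Theorem \ref{main}.
\end{theorem}

Reducing an extension problem to a Lipschitz selection problem is a method of Brudnyi and Shvartsman; see \cite{BS,FS}. Here the selection takes values in $SL_n(\R)/SO(n)$. Its large scale Lipschitz constant $\beta$ must stay below $1$, so we cannot afford to lose a constant factor in it. We solve the selection problem, with no loss in $\beta$, by means of a duality theorem from geometric invariant theory due to Zhang and to Franks and Walter \cite{Zhang,FW}.

We next give three applications. The first concerns optimal transport.

\begin{theorem}\label{transport}
Let $\Omega,\Omega^*\subset\Rn$ be bounded open convex sets, carrying densities of equal total mass with values in $[1/\lambda,\lambda]$. Let $u:\Omega\to\R$ be the convex function whose gradient transports the first density to the second \cite{Brenier}. Then $u$ is the restriction of a function in $\M_n(\Lambda)$, where $\Lambda$ depends only on $n$ and $\lambda$.
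\end{theorem}

No regularity of the domains is assumed, and $\Lambda$ does not depend on their shape. The theorem acts as a reflection principle: interior estimates for the class $\M_n(\Lambda)$ hold for $u$ up to the boundary. For example, Caffarelli's global $C^{1,\alpha}$ regularity \cite{C92b} follows from \cite{C91}. The global $W^{2,1+\epsilon}$ regularity proved by Savin and Yu \cite{SY} follows from the interior estimate of \cite{DFS,Schmidt}.

For the second application, let $\mathcal D_n$ be the class of differentiable functions $F$ whose jet satisfies $(S)$ on all of $\Rn$, for some $M$. These are the strictly convex functions with the engulfing property or, equivalently, with doubling Monge--Amp\`ere measure \cite{GH,FM1,FM2}. They are the setting of the Caffarelli--Guti\'errez theory \cite{CG}.

\begin{theorem}\label{doubling}
Let $(f,G)$ be a jet on $E\subseteq\Rn$ such that neither $E$ nor $G(E)$ lies in an affine hyperplane. The following are equivalent:
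\begin{enumerate}
\item The jet extends to a function in $\mathcal D_n$.
\item The jet satisfies $(S)$ and $(CW_4)$ for some $M$ and some $\beta<1$.
\item For some $\Lambda$ there is $F\in\M_{2n}(\Lambda)$ such that $F(\cdot,0)$ extends the jet.
\end{enumerate}
In particular, $\mathcal D_n$ consists exactly of the restrictions to $\Rn\times\{0\}$ of the functions in $\bigcup_\Lambda\M_{2n}(\Lambda)$.
\end{theorem}

The last application is geometric. A convex body $V$ has \emph{pinched Gauss curvature} if its surface area measure $S_V$ lies between two positive multiples of the spherical measure. Let $K\subset\Rn$ span $\Rn$ and meet each ray from the origin at most once. Let $N:K\to\mathbb S^{n-1}$ satisfy $\langle N(y),y\rangle>0$. On the cone $E=\{ty:t\geq0,\ y\in K\}$ define
\begin{equation}\label{cone}
f(ty)=\frac{t^2}{2},\qquad G(ty)=\frac{t\,N(y)}{\langle N(y),y\rangle}.
\end{equation}

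\begin{theorem}\label{bodies}
The following are equivalent:
\begin{enumerate}
\item Some convex body $V$ of pinched Gauss curvature contains $0$ in its interior, contains $K$ in its boundary, and has outer normal $N$ along $K$.
\item The jet \eqref{cone} satisfies $(S)$ and $(MA)$ for some $M$ and some $\beta<1$.
\end{enumerate}
\end{theorem}

The closest earlier results are those of Ghomi \cite{Ghomi} for smooth strictly convex submanifolds, and those of \cite{AM} for $C^1$ and $C^{1,1}$ bodies.

In Section 2 we prove Theorems \ref{fields} and \ref{transport}. In Section 3 we show that $(MA)$ is equivalent to the existence of a unimodular field, which gives Theorem \ref{main}, and then we prove the remaining results.

\section{Proofs of the results on fields of ellipsoids}

We write $a\lesssim b$ if $a\leq Cb$, where $C$ depends only on $n$ and on the constants in the hypotheses at hand. We write $a\approx b$ if $a\lesssim b\lesssim a$. Matrices are compared as quadratic forms. For positive definite Hermitian matrices and $0\leq\theta\leq1$, set
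$$
A\#_\theta B=A^{1/2}\big(A^{-1/2}BA^{-1/2}\big)^\theta A^{1/2},\qquad d(A,B)=\max_{v\neq0}\Big|\log\frac{|v|_A}{|v|_B}\Big|,
$$
and $A\#B=A\#_{1/2}B$. We shall use the following standard facts \cite{KA,Bhatia}. The mean $A\#_\theta B$ is increasing in $A$ and in $B$. It commutes with inversion, is at most $(1-\theta)A+\theta B$, and has determinant $(\det A)^{1-\theta}(\det B)^\theta$. Also $(aA)\#_\theta(bB)=a^{1-\theta}b^\theta A\#_\theta B$ and $A\#B=B\#A$. The curve $\theta\mapsto A\#_\theta B$ is a constant speed geodesic for the metric $d$, and each of its subarcs is, after reparametrization, the curve of the same form joining its endpoints.

\subsection{Necessity}

In this subsection $X$ is a nonempty open convex set, $u:\Rn\to\R$ is convex and differentiable on $X$, and
$$
D(z,x)=u(z)-u(x)-\langle\nabla u(x),z-x\rangle\qquad(x\in X,\ z\in\Rn).
$$
The next lemma is a form of Caffarelli's geometric decay of centered sections \cite{C92b,CM}. We include a proof, based on his method, because we need constants that do not depend on $X$.

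\begin{lemma}\label{lines}
Suppose that $\Lambda^{-1}|B\cap X|\leq\mu_u(B)\leq\Lambda|B\cap X|$ for all Borel sets $B$. Then there is $C_0=C_0(n,\Lambda)$ such that
\begin{equation}\label{dbl}
D(2y-x,x)+D(2x-y,x)\leq C_0\,D(y,x)\qquad(x,y\in X).
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $x=-y$. Then $0\in X$, and we may assume $u(0)=0$.

Given $h>0$, consider the function $q\mapsto\int(h+\langle q,z\rangle-u(z))_+\,dz$. It is lower semicontinuous and tends to infinity with $|q|$. It is finite exactly when $u-\langle q,\cdot\rangle$ is coercive, that is, when $q$ is interior to the domain of the Legendre transform $u^*$. This open set is nonempty because $\mu_u\neq0$. Let $q$ be a minimizer, and put $w=u-\langle q,\cdot\rangle-h$. Then $\Sigma=\{w<0\}$ is bounded, and differentiating in $q$ shows that its barycenter is $0$.

Hence $-\Sigma\subseteq n\Sigma$. Since $w(0)=-h$, convexity gives $w\geq-(n+1)h$. After a linear change of variables of determinant one, $B(0,a)\subseteq\Sigma\subseteq B(0,Ca)$ for some $a>0$. The subgradients of $w$ on $\frac12\Sigma$ are then $\lesssim h/a$. Since $\frac12(\Sigma\cap X)\subseteq\frac12\Sigma\cap X$, we get
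$$
\mu_u(\Sigma)\lesssim\mu_u(\tfrac12\Sigma)\lesssim(h/a)^n .
$$
Alexandrov's estimate \cite{Figalli} states that
$$
|w(z)|^n\leq C(n)\operatorname{diam}(\Sigma)^{n-1}\operatorname{dist}(z,\partial\Sigma)\,\mu_u(\Sigma)\qquad(z\in\Sigma).
$$
So there is $\sigma=\sigma(n,\Lambda)<1$ such that $w(\sigma z)\geq-h/2$ for all $z\in\partial\Sigma$.

Let $\psi(\tau)=D(\tau y,x)$ and $\phi(\tau)=\psi(\tau)-\psi(0)-\psi'(0)\tau\geq0$. For $t>0$ put
$$
R_\pm(t)=\sup\{\tau\geq0:\phi(\pm\tau)\leq t\},\qquad R(t)=\min\{R_+(t),R_-(t)\}.
$$
We have $w(\tau y)=\phi(\tau)-h-c\tau$ for some $c\in\R$. Suppose $c\geq0$, and let $(-b',b)=\{\tau:\tau y\in\Sigma\}$. Then $b\leq nb'$ and $0\leq\phi(-b')=h-cb'\leq h$. Therefore $\phi(b)=h+cb\leq(n+1)h$. On the other hand $\phi(\sigma b)\geq h/2$. The case $c\leq0$ is symmetric. Taking $h=4t$ and $L=4(n+1)$, we conclude that for every $t>0$ there is a sign $s$ with
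$$
R_s(t)\leq\sigma R_s(Lt)\qquad\textrm{and}\qquad R_s(t)\leq nR(Lt).
$$
Choose $l$ with $n\sigma^l\leq1/3$. Among the heights $t,Lt,\dots,L^{2l}t$, the same sign occurs at least $l+1$ times. Use the first inequality at its first $l$ occurrences, and the second at the next one. This gives $3R(t)\leq R(L^{2l+1}t)$.

Finally, let $t>D(y,x)$. Then $0\leq\psi\leq t$ on $[-1,1]$, so $|\psi'(0)|\leq t$ and $R(2t)\geq1$. Hence $\phi(\pm3)\lesssim t$, and so $\psi(\pm3)\lesssim t$. This is \eqref{dbl}.
\end{proof}

The fact that sections are the balls of a quasi-metric goes back to \cite{CG,AFT}. In the next proof we take the geometric mean of the ellipsoids given by the sections of $u$ and of $u^*$. This produces the right volume even when a section is cut by $\partial X$.

\begin{proposition}\label{nec}
Suppose that \eqref{dbl} holds, that $\nabla u$ is injective on $X$, and that $Y=\nabla u(X)$ is convex. Then the jet of $u$ on $X$ satisfies $(S)$ and has a field of ellipsoids, with constants depending only on $n,C_0$. If moreover $\Lambda^{-1}|B|\leq\mu_u(B)\leq\Lambda|B|$ for $B\subseteq X$, the field can be taken unimodular, with constants depending only on $n,C_0,\Lambda$.
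\end{proposition}

\begin{proof}
By convexity and \eqref{dbl}, $\delta(x,y)^2\leq D(2y-x,x)\leq C_0D(y,x)$. Injectivity of $\nabla u$ gives $\delta(x,y)>0$ for $x\neq y$. So $(S)$ holds.

The set $Y$ is open by invariance of domain. For $x\in X$ and $r>0$ define
$$
Z_{x,r}=\{y\in X:D(y,x)\leq r^2\},\quad Z^*_{x,r}=\{\nabla u(y):y\in X,\ D(x,y)\leq r^2\}.
$$
Fix $x$, drop it from the notation, and normalize so that $x=0$, $u(0)=0$, $\nabla u(0)=0$. Then $Z_r=X\cap\{u\leq r^2\}$ and $Z_r^*=Y\cap\{u^*\leq r^2\}$. Both are convex neighborhoods of $0$. By $(S)$,
\begin{equation}\label{a}
\nabla u(Z_r)\subseteq Z^*_{Cr},\qquad Z_r^*\subseteq\nabla u(Z_{Cr}).
\end{equation}
Young's inequality gives $\pm\langle p,y\rangle\leq u(\pm y)+u^*(p)$. Hence, by \eqref{dbl},
\begin{equation}\label{b}
|\langle p,y\rangle|\lesssim r^2\qquad(y\in Z_r,\ p\in Z_r^*).
\end{equation}
In particular both sets are bounded. If $y\in X$ and $p=\nabla u(y)$, then $(S)$ yields
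$$
\langle p,y\rangle=u(y)+u^*(p)\geq(1+1/C_0)\max\{u(y),u^*(p)\}.
$$
Since $y\in\partial u^*(p)$, this is a differential inequality along rays, both for $u$ in $X$ and for $u^*$ in $Y$. It gives $u(\tau y)\leq\tau^{1+1/C_0}u(y)$ for $0\leq\tau\leq1$, and the same for $u^*$. So, with $\beta=(1+1/C_0)^{-1}<1$,
\begin{equation}\label{c}
\lambda^{-2\beta}Z_r\subseteq Z_{r/\lambda}\subseteq Z_r,\qquad\lambda^{-2\beta}Z^*_r\subseteq Z^*_{r/\lambda}\subseteq Z^*_r\qquad(\lambda\geq1).
\end{equation}

By John's theorem there are positive definite matrices $P_r,Q_r$ such that the unit balls of $|\cdot|_{P_r}$ and $|\cdot|^*_{Q_r}$ are comparable to $r^{-1}(Z_r-Z_r)$ and $r^{-1}(Z^*_r-Z^*_r)$, respectively. By \eqref{b}, $Q_r\lesssim P_r$. Define $A_{x,r}=P_r\#Q_r$. Then
\begin{equation}\label{sandwich}
Q_r\lesssim A_{x,r}\lesssim P_r,\qquad\det A_{x,r}\approx|Z_r^*|/|Z_r|.
\end{equation}
By \eqref{c},
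$$
\lambda^{-2}P_r\lesssim P_{r/\lambda}\lesssim\lambda^{4\beta-2}P_r,\qquad\lambda^{2-4\beta}Q_r\lesssim Q_{r/\lambda}\lesssim\lambda^2Q_r .
$$
Taking geometric means, we obtain
\begin{equation}\label{vert}
\lambda^{-2\beta}A_{x,r}\lesssim A_{x,r/\lambda}\lesssim\lambda^{2\beta}A_{x,r}.
\end{equation}

Now let $\delta(x,y)\leq r$. The identity
$$
D(z,y)=D(z,x)+D(x,y)+\langle\nabla u(x)-\nabla u(y),z-x\rangle
$$
and \eqref{b} show that $Z_{x,r}\subseteq Z_{y,Cr}$. By \eqref{a}, also $Z^*_{x,r}\subseteq Z^*_{y,Cr}$. By symmetry and \eqref{c}, it follows that $A_{x,r}\approx A_{y,r}$.

For each pair $e$ choose $x\in e$ and put $A_e=A_{x,\delta_e}$. The other choice of $x$ gives a comparable matrix. Thus $(E1)$ follows from \eqref{sandwich}, and $(E2)$ from \eqref{vert}. Under the last hypothesis, \eqref{a} and \eqref{c} give $|Z_r^*|\approx|Z_r|$. Then $\det A_e\approx1$, and we divide $A_e$ by $(\det A_e)^{1/n}$.
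\end{proof}

If $F$ is differentiable and strictly convex on $\Rn$, then $\nabla F$ is injective and has convex image \cite[Theorem 26.5]{Rockafellar}. So Lemma \ref{lines} and Proposition \ref{nec} apply, with $X=\Rn$, to every $F\in\M_n(\Lambda)$. Restricting the field to $E$ proves the necessity in Theorem \ref{fields}.

\subsection{Sufficiency}

Let $(f,G)$ satisfy $(S)$, and let $(A_e)$ be a unimodular field. For distinct $x,y,z\in E$, and $e=\{x,y\}$, $e'=\{x,z\}$, expanding the scalar product gives
\begin{equation}\label{expand}
\delta(y,z)^2\leq\delta_e^2+\delta_{e'}^2+\delta_e\delta_{e'}\big(|\langle p_e,v_{e'}\rangle|+|\langle p_{e'},v_e\rangle|\big).
\end{equation}
Both scalar products are at most $M^3[e:e']$. Hence, for a constant $\kappa\geq2$,
\begin{equation}\label{tri}
\delta(y,z)\leq\kappa\max\{\delta(x,y),\delta(x,z)\}.
\end{equation}
Write $\ell_x(z)=f(x)+\langle G(x),z-x\rangle$. Until Step 5 we assume that $E$ is finite.

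\medskip
\noindent{\bf Step 1: all scales.} Fix $x\in E$. Let $r_1<\dots<r_l$ be the positive values of $\delta(x,\cdot)$, which we call the \emph{scales} of $x$. Choose pairs $e_j\ni x$ with $\delta_{e_j}=r_j$. Put $A_{x,r}=A_{e_1}$ for $r\leq r_1$, $A_{x,r}=A_{e_l}$ for $r\geq r_l$, and
$$
A_{x,r}=A_{e_j}\#_\theta A_{e_{j+1}}\qquad\textrm{for }r=r_j^{1-\theta}r_{j+1}^\theta,\ 0\leq\theta\leq1.
$$
These matrices have determinant one. Write $|\cdot|_{x,r}$ for the corresponding norms. We claim that
\begin{align}
&d(A_{x,r},A_{x,s})\leq3\log M+\beta|\log(r/s)|,\label{N1}\\
&A_{x,\delta_e}\approx A_e\quad\textrm{if }x\in e,\label{N2}\\
&A_{x,r}\approx A_{y,r}\quad\textrm{if }\delta(x,y)\lesssim r.\label{N3}
\end{align}
By $(E2)$, inequality \eqref{N1} holds with a single $\log M$ if $r,s$ are both scales of $x$, or if no scale lies strictly between them. Every interval splits into at most three intervals of these kinds. This proves \eqref{N1}, and \eqref{N2} is immediate.

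For \eqref{N3} we may assume, by \eqref{N1}, that $r\geq\delta(x,y)>0$. Suppose first that $r$ is a scale of $x$, say $r=\delta(x,z)$. By \eqref{tri}, one of the pairs joining $y$ to a point of $\{x,z\}$ has $\delta\approx r$. So \eqref{N3} follows from $(E2)$, \eqref{N1} and \eqref{N2}. The same holds if $r$ is a scale of $y$. Note that $\delta(x,y)$ is itself a scale. Between two consecutive scales of $x$ or $y$, both curves are weighted means of their endpoint values, with the same weights. So the comparison persists there by monotonicity. Beyond the last scale both curves are constant.

\medskip
\noindent{\bf Step 2: all points.} For $z\neq x$, let $\rho_x(z)$ be the least $r>0$ with $|z-x|_{x,r}=r$, and let $\rho_x(x)=0$. By \eqref{N1},
\begin{equation}\label{R}
\min_\pm\Big(\frac{\rho_x(z)}{r}\Big)^{1\pm\beta}\lesssim\frac{|z-x|_{x,r}}{r}\lesssim\max_\pm\Big(\frac{\rho_x(z)}{r}\Big)^{1\pm\beta}\qquad(r>0).
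\end{equation}
Let $y\in E\setminus\{x\}$ and $\delta=\delta(x,y)$. From $(E1)$ and $\langle p_e,v_e\rangle=1$ we get $|x-y|_{x,\delta}\approx\delta$. We claim that
\begin{equation}\label{tri2}
\rho_y(z)\lesssim\max\{\rho_x(z),\delta\},\qquad\delta\lesssim\max\{\rho_x(z),\rho_y(z)\}.
\end{equation}
If $r$ is the first maximum, then $|z-y|_{y,r}\lesssim|z-x|_{x,r}+|x-y|_{x,r}\lesssim r$, and \eqref{R} applies. If $r$ is the second maximum and $r\leq\delta$, then
$$
\delta\lesssim|z-x|_{x,\delta}+|z-y|_{y,\delta}\lesssim\delta\,(r/\delta)^{1-\beta},
$$
so $\delta\lesssim r$.

For $z\in U=\Rn\setminus E$, let $\rho(z)=\min_{x\in E}\rho_x(z)$. Choose a minimizer $\pi(z)$ and put $A_z=A_{\pi(z),\rho(z)}$. By \eqref{N1}, \eqref{N3} and \eqref{tri2},
\begin{equation}\label{near}
A_{x,r}\approx A_z\qquad\textrm{whenever }r\approx\rho_x(z)\approx\rho(z).
\end{equation}
Define $\|v\|_z=|v|_{A_z}/(\eta\rho(z))$, with $\eta$ a small constant. Let $\|w-z\|_z\leq1$, $x\in E$ and $r=\rho_x(z)$. Then $\delta(x,\pi(z))\lesssim r$, so
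$$
|w-z|_{x,r}\lesssim|w-z|_{\pi(z),r}\lesssim(r/\rho(z))^\beta\,\eta\rho(z)\leq\eta r.
$$
Fix $\eta$ so that the left side is at most $r/2$. Then $|w-x|_{x,r}\approx r$. By \eqref{R} and \eqref{near},
\begin{equation}\label{slow}
\|w-z\|_z\leq1\ \Longrightarrow\ w\in U,\ \ A_w\approx A_z,\ \ \rho_x(w)\approx\rho_x(z)\textrm{ for all }x\in E.
\end{equation}

\medskip
\noindent{\bf Step 3: a strongly convex extension.} The function $h(v)=(\sqrt{1+|v|^2}-\sqrt2)_+$ is convex, vanishes for $|v|\leq1$, and is at most $|v|$. For $|v|>1$ it is smooth with positive definite Hessian. Set
$$
\phi_x(z)=\sum_{r\in2^{\mathbb Z}}r^2\,h\big(r^{-1}A_{x,r}^{1/2}(z-x)\big).
$$
Let $z\neq x$. By \eqref{R}, the terms with $r\geq C\rho_x(z)$ vanish, and the others are $\lesssim r^{1-\beta}\rho_x(z)^{1+\beta}$. Moreover, for some $r\approx\rho_x(z)$ we have $2\leq|z-x|_{x,r}/r\lesssim1$. That term is $\approx r^2$, it is smooth near $z$, and its Hessian at $z$ is $\gtrsim A_{x,r}$. In particular $\phi_x$ is a finite convex function and $\phi_x\approx\rho_x^2$. For a small constant $c_0\in(0,1)$, define
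$$
m=\max_{x\in E}\,(\ell_x+c_0\phi_x).
$$

For distinct $x,y\in E$ and $\delta=\delta(x,y)$ we have
$$
\ell_x(z)-\ell_y(z)=D(x,y)+\langle G(x)-G(y),z-x\rangle .
$$
Here $\delta^2/M\leq D(x,y)\leq\delta^2$. By $(E1)$ and \eqref{R}, the last term has absolute value $\lesssim\delta^2\max_\pm(\rho_x(z)/\delta)^{1\pm\beta}$. Take a large constant $C_1$, and use \eqref{tri2} in the following two cases.
\begin{itemize}
\item If $\delta\geq C_1\rho_x(z)$, then $\ell_x(z)-\ell_y(z)\geq\delta^2/(2M)$ and $\phi_y(z)\lesssim\delta^2$. We fix $c_0$ so small that $\ell_y(z)+c_0\phi_y(z)<\ell_x(z)$.
\item If $\delta\leq C_1\rho_x(z)$, then $\rho_y(z)\lesssim\rho_x(z)$ and $|\ell_x(z)-\ell_y(z)|\lesssim\rho_x(z)^2$.
\end{itemize}
It follows that
\begin{equation}\label{m}
m-\ell_x\approx\rho_x^2\qquad\textrm{for every }x\in E.
\end{equation}
Taking $x=\pi(z)$, we also see that at $z\in U$ the maximum is attained at some $y$ with $\rho_y(z)\approx\rho(z)$. Use the distinguished term of $\phi_y$, the convexity of the other terms, and \eqref{near}. We obtain a quadratic polynomial $q_z$ with
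\begin{equation}\label{par}
q_z(z)=m(z),\qquad q_z\leq m\textrm{ near }z,\qquad D^2q_z\gtrsim A_z .
\end{equation}

\medskip
\noindent{\bf Step 4: smoothing.} By \eqref{slow}, the norms $\|\cdot\|_z$ form a slowly varying metric on $U$. So \cite[Theorem 1.4.10]{Hormander} provides points $z_i\in U$ and a smooth partition of unity $\chi_i\geq0$ on $U$ with the following properties. Each $\chi_i$ is supported in $\{z:\|z-z_i\|_{z_i}<1\}$, these balls have bounded overlap, and the first two derivatives of $\chi_i$ are bounded with respect to $\|\cdot\|_{z_i}$.

Let $T_z$ be the upper triangular matrix with positive diagonal such that $\|T_zv\|_z=|v|$ for all $v$. Put $T(z)=\sum_i\chi_i(z)T_{z_i}$. Let $\vartheta$ be a smooth even probability density supported in the unit ball, and let $\sigma>0$ be a small constant. Define $F=f$ on $E$, and
$$
F(z)=\int m\big(z+\sigma T(z)\xi\big)\,\vartheta(\xi)\,d\xi\qquad(z\in U).
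$$
Fix $z\in U$. For $|\zeta|<1$ put
$$
\widetilde m(\zeta)=\rho(z)^{-2}(m-\ell_{\pi(z)})(z+T_z\zeta),\qquad\widetilde T(\zeta)=T_z^{-1}T(z+T_z\zeta),
$$
and define $\widetilde F$ from $F$ in the same way as $\widetilde m$ from $m$.

By \eqref{slow} and \eqref{m}, $0\leq\widetilde m\lesssim1$. So $\widetilde m$ has bounded Lipschitz constant on $|\zeta|\leq1/2$. By \eqref{par}, at every point $\widetilde m$ is locally touched from below by a quadratic polynomial with Hessian at least $cI$, where $c\approx1$.

For the indices $i$ that contribute to $\widetilde T$, the matrices $T_z^{-1}T_{z_i}$ and their inverses are bounded, by \eqref{slow}. They are upper triangular with positive diagonal, so their diagonal entries are $\approx1$. Convex combinations keep this property. Hence $\widetilde T$, $\widetilde T^{-1}$ and the first two derivatives of $\widetilde T$ are bounded.

Let $\Phi_\xi(\zeta)=\zeta+\sigma\widetilde T(\zeta)\xi$. For $\sigma$ small and $|\zeta|<1/4$ we have $|\Phi_\xi(\zeta)|<1/2$. Since $\vartheta$ is even,
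$$
\widetilde F(\zeta)=\int\widetilde m(\Phi_\xi(\zeta))\,\vartheta(\xi)\,d\xi
=\int\widetilde m(w)\,\frac{\vartheta\big((\sigma\widetilde T(\zeta))^{-1}(w-\zeta)\big)}{\det(\sigma\widetilde T(\zeta))}\,dw .
$$
If $q$ is the polynomial touching $\widetilde m$ at $\Phi_\xi(\zeta)$, then $\nabla q$ is bounded there. So $D^2(q\circ\Phi_\xi)(\zeta)\geq(c-C\sigma)I$, and we fix $\sigma$ with $C\sigma\leq c/2$. A continuous function on an open convex set is convex if it has a local affine support at every point. Therefore $\widetilde m\circ\Phi_\xi-\frac c8|\cdot|^2$ is convex on $|\zeta|<1/4$, and the first integral gives $D^2\widetilde F\geq\frac c4I$. The second integral shows that $\widetilde F$ is smooth, with bounded first and second derivatives.

We now undo the rescaling. Using also \eqref{slow}, \eqref{m} and Jensen's inequality $F\geq m$, we find that for all $z\in U$ and $x\in E$,
\begin{equation}\label{F}
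\begin{gathered}
D^2F(z)\approx A_z,\qquad|\nabla F(z)-G(\pi(z))|^*_{A_z}\lesssim\rho(z),\\
F(z)-\ell_x(z)\approx\rho_x(z)^2 .
\end{gathered}
\end{equation}
Near $x$, the function $\rho_x(z)$ is a norm of $z-x$. So $F$ is differentiable at $x$, with $\nabla F(x)=G(x)$. The function $F$ is continuous and has a local affine support at every point, so it is convex. Finally, $\mu_F(E)=0$, and $\det D^2F\approx\det A_z=1$ on $U$. Thus $F\in\M_n(\Lambda)$ with $\Lambda=\Lambda(n,M,\beta)$.

\medskip
\noindent{\bf Step 5: infinite sets.} Fix a pair $e_0$ and a point $x_0\in e_0$. Apply the construction to each finite subset of $E$ that contains $e_0$. By \eqref{N2}, \eqref{R} with $r=\delta_{e_0}$, and \eqref{F}, the resulting functions are locally uniformly bounded. So they have a locally uniformly convergent subnet. Its limit $F$ lies in $\M_n(\Lambda)$ and satisfies $F\geq\ell_x$ and $F(x)=f(x)$ for every $x\in E$. Since $F$ is $C^1$, it extends the jet. This completes the proof of Theorem \ref{fields}. \qed

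\subsection{Proof of Theorem \ref{transport}}

Extend $u$ to $\Rn$ as the supremum of its affine supports at points of $\Omega$. By Caffarelli's interior theory \cite{C92a} (see also \cite{Figalli}), the convexity of $\Omega^*$ implies that
$$
\lambda^{-2}|B\cap\Omega|\leq\mu_u(B)\leq\lambda^2|B\cap\Omega|
$$
for all Borel sets $B\subseteq\Rn$, and the convexity of both domains implies that $\nabla u$ is a homeomorphism of $\Omega$ onto $\Omega^*$. By Lemma \ref{lines} and Proposition \ref{nec}, the jet of $u$ on $\Omega$ satisfies $(S)$ and has a unimodular field, with constants depending only on $n,\lambda$. Now apply Theorem \ref{fields} with $E=\Omega$. \qed

\section{Proofs of the results on diagrams}

By Theorem \ref{fields}, to prove Theorem \ref{main} it suffices to show that a jet satisfying $(S)$ has a unimodular field if and only if it satisfies $(MA)$.

\subsection{Necessity}

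Let $(A_e)$ be a unimodular field and $\Gamma$ a diagram. For each node $a$ put $g_a=A_{e_a}^{1/2}$. Apply $g_a$ to every index of the tensor at each black node $a$, and $g_b^{-1}$ to every index of the tensor at each white node $b$. The contraction is unchanged if we insert the matrix $g_bg_a^{-1}$ on each edge $ab$. By $(E2)$, this matrix has norm at most $M[e_a:e_b]^\beta$. The tensors $\eps$ do not change, because the determinants are one. By $(E1)$, the new vectors have length at most $M$. Summing over two indices for each edge, we obtain $(MA)$ with constants $n^2M^3$ and $\beta$.

\subsection{Sufficiency}

We use the following result of Franks and Walter \cite[Theorem 1.1]{FW}, which can also be deduced from earlier work of Zhang \cite{Zhang}.

\begin{theorem}[Zhang, Franks--Walter]\label{ZFW}
Let a connected complex reductive group $\mathcal G$ act rationally on a finite dimensional space $W$, with an inner product invariant under a maximal compact subgroup. Let $\Pi$ denote the orthogonal projection of $W^{\otimes k}$ onto its $\mathcal G$-invariant vectors. Then, for every $\Xi\in W$,
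$$
\inf_{g\in\mathcal G}\|g\Xi\|=\limsup_{k\to\infty}\|\Pi\,\Xi^{\otimes k}\|^{1/k}.
$$
\end{theorem}

Assume $(MA)$, and suppose first that $E$ is finite. Let $\mathcal G$ be the product of one copy of $SL_n(\C)$ for each pair. An element $g=(g_e)$ acts on $V_e=\C^n$ by $g_e$. We call the following tensors \emph{basic}:
\begin{itemize}
\item[(a)] $v_e\in V_e$;
\item[(b)] the contraction of $p_e$ with the first index of $\eps$, in $V_e^{\otimes(n-1)}$;
\item[(c)] $[e:e']^{-\beta}\eps\in V_e\otimes V_{e'}^{\otimes(n-1)}$, for distinct adjacent pairs $e,e'$.
\end{itemize}
Since $\eps$ is $SL_n$-invariant, the norms of their images under $g$ are
\begin{equation}\label{norms}
|g_ev_e|,\qquad c_n\,|(g_e^{-1})^{T}p_e|,\qquad c_n\,[e:e']^{-\beta}\|g_eg_{e'}^{-1}\|_{\mathrm{HS}},
\end{equation}
respectively. Here $c_n=\sqrt{(n-1)!}$, and $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{inv}
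If $\Theta$ is a tensor product of $l$ basic tensors, then its invariant part satisfies $\|\Pi\Theta\|\leq M_1^l$, where $M_1=(\sqrt n\,M)^n$.
\end{lemma}

\begin{proof}
The tensor $\Theta$ lies in $\bigotimes_eV_e^{\otimes a_e}$, with $\sum_ea_e\leq nl$. The invariant subspace $I$ is zero unless $n$ divides every $a_e$. In that case, by Schur--Weyl duality \cite{GW}, $I$ is an irreducible representation of the product of the symmetric groups $S_{a_e}$, acting by permuting factors. It contains $\omega=\bigotimes_e\eps^{\otimes a_e/n}$, and $\|\omega\|\geq1$. By Schur's orthogonality relations, the mean of $|\langle\Theta,s\omega\rangle|^2$ over all such permutations $s$ equals $\|\Pi\Theta\|^2\|\omega\|^2/\dim I$. As $\dim I\leq n^{nl}$, it suffices to show that $|\langle\Theta,s\omega\rangle|\leq M^{nl}$.

We build a diagram $\Gamma$. A factor of type (a) gives a black node of degree $1$ labelled $e$. A factor of type (b) gives a black node of degree $n$ joined to a white node of degree $1$, both labelled $e$. A factor of type (c) gives a black node of degree $n$ labelled $e'$. Each copy of $\eps\in V_e^{\otimes n}$ in $\omega$ gives a white node of degree $n$ labelled $e$. The remaining edges join the indices that are contracted in $\langle\Theta,s\omega\rangle$.

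This diagram has at most $nl$ edges. Each factor of type (c) accounts for exactly one edge whose ends have labels $e$ and $e'$. All other edges have equal labels at their ends. Therefore
$$
|\langle\Theta,s\omega\rangle|=|\langle\Gamma\rangle|\prod_{\textrm{edges }ab}[e_a:e_b]^{-\beta}\leq M^{nl}
$$
by $(MA)$.
\end{proof}

Let $\xi_1,\dots,\xi_J$ be the basic tensors. Choose $q$ with $\sqrt J<2^q$, and put $\Xi=\xi_1^{\otimes q}\oplus\dots\oplus\xi_J^{\otimes q}$. Then $\Xi^{\otimes k}$ is the orthogonal direct sum of $J^k$ products of $qk$ basic tensors. By Lemma \ref{inv}, $\|\Pi\,\Xi^{\otimes k}\|\leq J^{k/2}M_1^{qk}$. So Theorem \ref{ZFW} gives $g\in\mathcal G$ with $\|g\Xi\|\leq(2M_1)^q$. For this $g$, all the numbers \eqref{norms} are at most $2M_1$.

Thus the Hermitian matrices $H_e=g_e^*g_e$ have determinant one and satisfy $(E1)$ and $(E2)$, for complex vectors too, with constants $2M_1$ and $\beta$. Since $v_e$ and $p_e$ are real, so do the conjugate matrices $\overline{H_e}$. Put
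$$
A_e=H_e\,\#\,\overline{H_e}.
$$
This matrix is real, by the symmetry of the mean, and has determinant one. Condition $(E2)$ follows from monotonicity. Condition $(E1)$ follows by bounding $A_e$ and $A_e^{-1}$ by the corresponding arithmetic means. So $(A_e)$ is a unimodular field.

Now let $E$ be infinite and contain affinely independent points $x_0,\dots,x_n$. Put $e_0=\{x_0,x_1\}$. Every finite subset containing these points has a unimodular field with constants $2M_1$ and $\beta$. By $(E1)$ and $(E2)$, the numbers $|x_i-x_0|_{A_{e_0}}$ are bounded independently of the subset. Since $\det A_{e_0}=1$, the matrix $A_{e_0}$ stays in a compact set of positive definite matrices. By $(E2)$, applied at most twice, the same is true of $A_e$ for each fixed pair $e$. Tychonoff's theorem gives a unimodular field on $E$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{flat}
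{\em The hypothesis on $E$ was used only to keep $A_{e_0}$ bounded. For an arbitrary $E$, fix a pair $e_0$, and allow black nodes of degree $1$ labelled $e_0$ to carry any of $\e_1,\dots,\e_n$ in place of $v_{e_0}$. Adding the vectors $\e_i\in V_{e_0}$ to the basic tensors, the same proof shows that $(S)$ and this version of $(MA)$ characterize the extendable jets. In the necessity part, $M$ then depends on the extension as well.}
\end{remark}

\subsection{Proofs of Theorems \ref{plane} and \ref{doubling}}

\begin{lemma}\label{four}
Let $(f,G)$ satisfy $(S)$.
\begin{enumerate}
\item Every field of ellipsoids satisfies $|v|_{A_e}\lesssim\Delta(e,e')^\beta|v|_{A_{e'}}$ for all pairs $e,e'$. In particular, if there is a field then $(CW_4)$ holds.
\item If $(CW_4)$ holds, then so does \eqref{tri}. Moreover, for adjacent $e,e'$ and any pair $e''$,
\begin{equation}\label{chain}
\Delta(e,e'')\leq\kappa^2\,[e:e']\,\Delta(e',e'').
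\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The proof of \eqref{tri} did not use unimodularity. Let $R=R(e,e')$. By \eqref{tri}, some pair $e''\subseteq e\cup e'$ is adjacent to both $e$ and $e'$ and has $R/\kappa\leq\delta_{e''}\leq R$. Then $[e:e''][e'':e']\leq\kappa^2\Delta(e,e')$, and we apply $(E2)$ twice. Together with $(E1)$, this gives $(CW_4)$.

(2) In \eqref{expand} let $r=\max\{\delta_e,\delta_{e'}\}$, and suppose $R=\delta(y,z)\geq r$. By $(CW_4)$ we have $R^2\leq2r^2+2Mr^{2-2\beta}R^{2\beta}$. Since $\beta<1$, this gives \eqref{tri}. Hence, for adjacent $e,e'$,
$$
R(e,e'')\leq\kappa\max\{\delta_e,R(e',e'')\}\leq\kappa\max\{1,\delta_e/\delta_{e'}\}\,R(e',e'').
$$
Squaring and dividing by $\delta_e\delta_{e''}$ gives \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
If $A$ is a positive definite $2\times2$ matrix with $\det A=1$, then $|\det(v,v')|\leq|v|_A|v'|_A$ and $|\det(p,p')|\leq|p|_A^*|p'|_A^*$. So the necessity of $(CW_4)$ and $(MA_4)$ follows from Theorem \ref{fields} and Lemma \ref{four}(1).

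Conversely, assume these two conditions. For $n=2$ every connected diagram is a cycle or a path, and $\eps$ is the matrix of a rotation by a right angle. A cycle has even length, so its value is $\pm2$. A path whose ends are labelled $e,e'$ has value $\pm\langle p_e,v_{e'}\rangle$, $\pm\det(v_e,v_{e'})$ or $\pm\det(p_e,p_{e'})$, according to the colors of its ends. Iterating \eqref{chain} along the path, and using $\Delta(e',e')=1$, we get
$$
\Delta(e,e')\leq\prod_{\textrm{edges }ab}\big(\kappa^2[e_a:e_b]\big).
$$
Both sides of $(MA)$ are multiplicative over components. So $(MA)$ holds with constants $\kappa^2M$ and $\beta$, and Theorem \ref{main} applies. The last assertion follows because each of the inequalities $(S)$, $(CW_4)$, $(MA_4)$ involves at most four points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubling}]
$(1)\Rightarrow(2)$: Let $F\in\mathcal D_n$, and let $D,\delta$ refer to its jet on $\Rn$. By $(S)$, the function $\psi(\tau)=D(x+\tau(y-x),x)$ satisfies $\tau\psi'(\tau)\leq M\psi(\tau)$. Hence $D(2y-x,x)\leq2^MD(y,x)$. For $z=2x-y$, it follows that
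$$
D(z,x)\leq\delta(z,y)^2\leq MD(z,y)\leq M2^MD(x,y)\leq M^22^MD(y,x).
$$
So \eqref{dbl} holds. Now apply Proposition \ref{nec} with $X=\Rn$, and then Lemma \ref{four}(1).

$(2)\Rightarrow(3)$: Define
$$
\|v\|_e=\sup_{e''}\,|\langle p_{e''},v\rangle|\,\Delta(e,e'')^{-\beta}.
$$
Then $\|v_e\|_e\leq M$ and $|\langle p_e,v\rangle|\leq\|v\|_e$. By \eqref{chain}, $\|v\|_{e'}\leq\kappa^2[e:e']^\beta\|v\|_e$ for adjacent pairs. In particular $\|\cdot\|_e$ is finite on every $v_{e'}$. The vectors $v_{e'}$ span $\Rn$, and so do the vectors $p_{e'}$. Hence $\|\cdot\|_e$ is a norm. The John ellipsoids of these norms give a field $(A_e)$. The matrices $A_e\oplus A_e^{-1}$ then form a unimodular field for the jet $(f,(G,0))$ on $E\times\{0\}\subset\R^{2n}$, and Theorem \ref{fields} applies.

$(3)\Rightarrow(1)$: By Theorem \ref{fields}, the jet of $F$ satisfies $(S)$ on $\R^{2n}$. This property passes to $F(\cdot,0)$.
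\end{proof}

\subsection{Proof of Theorem \ref{failure}}

The data will force one axis of the ellipsoids to change steadily over a long range of scales, while a second axis oscillates. The third axis cannot compensate for both.

Let $l=9k$ and $L\geq20$. To a triple $(i,s,a)$ we associate the point and the values
$$
x=2^{-s-a}\e_i,\qquad G(x)=2^{-s+a}\e_i,\qquad f(x)=\tfrac12\,4^{-s}.
$$
Let $E$ consist of the origin, where $f=0$ and $G=0$, and of the points given by the following triples, with $0\leq j\leq2l$:
\begin{align*}
&(1,0,0),\qquad(1,2lL,\tfrac85lL),\qquad(i,jL,0)\ \textrm{ for }4\leq i\leq n,\\
&(2,jL,0)\ \textrm{ for $j$ even},\qquad(2,jL,\tfrac45L)\ \textrm{ for $j$ odd}.
\end{align*}

\medskip
\noindent{\bf Small subsets extend.} Let $E'\subseteq E$ have at most $k$ points. Let $J$ be the set of odd $j$ for which the point $(2,jL,\frac45L)$ belongs to $E'$, and let $I=\bigcup_{j\in J}[(j-1)L,(j+1)L]$. Define functions on $[0,2lL]$ by
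$$
a_1(s)=\frac45\cdot\frac{l}{l-\#J}\,\big|[0,s]\setminus I\big|,\qquad a_2(s)=\frac45\sum_{j\in J}(L-|s-jL|)_+,
$$
$a_3=-a_1-a_2$, and $a_i=0$ for $i\geq4$. The functions $a_1$ and $a_2$ never vary simultaneously, so all the $a_i$ are $\frac9{10}$-Lipschitz. Every nonzero $x\in E'$ comes from a triple of the form $(i,s_x,a_i(s_x))$. For the origin put $s_0=\infty$.

For a pair $e=\{x,y\}\subseteq E'$, let $s=\min\{s_x,s_y\}$, and let $A_e$ be the diagonal matrix with entries $4^{a_i(s)}$. It has determinant one. For $z\in e$,
$$
\max\{|z|_{A_e},|G(z)|^*_{A_e}\}\leq2^{-s}\,2^{-(s_z-s)/10}.
$$
Moreover $D(x,y)=f(x)+f(y)-\langle G(y),x\rangle$. The last scalar product vanishes unless $x,y$ lie on the same axis. In that case $|s_x-s_y|\geq L$, and the scalar product lies between $0$ and $4^{-s}2^{-L/10}\leq4^{-s}/4$. Thus $D(x,y)$ and $D(y,x)$ lie between $4^{-s}/4$ and $4^{-s}$. It follows that $(S)$, $(E1)$ and $(E2)$ hold on $E'$ with $\beta=9/10$ and an absolute constant $M$. Theorem \ref{fields} gives an extension in $\M_n(\Lambda_0)$, with $\Lambda_0=\Lambda_0(n)$.

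\medskip
\noindent{\bf The whole jet does not extend.} Suppose it extends to a function in $\M_n(\Lambda)$, and take a unimodular field. The implied constants below depend only on $n,\Lambda$. Let $A_j$ be the matrix of the pair formed by the origin and the point with $i=2$, $s=jL$. For each of our triples $(i,jL,a)$, conditions $(E1)$ and $(E2)$ give $|\e_i|_{A_j}\lesssim2^a$ and $|\e_i|^*_{A_j}\lesssim2^{-a}$. The product of these norms is at least $1$, so
$$
|\e_i|_{A_j}\approx2^a,\qquad|\e_i|^*_{A_j}\approx2^{-a}.
$$
Hence $|v_i|\,|\e_i|_{A_j}\lesssim|v|_{A_j}$ for all $v\in\Rn$ and $i\notin\{1,3\}$. If $v_3=0$, the triangle inequality gives the same bound for $i=1$. So on the hyperplane $\{v_3=0\}$ the form $A_j$ is comparable to its diagonal part. Since $\det A_j=1$, Cramer's rule gives
$$
|\e_3|^*_{A_j}\approx\prod_{i\neq3}|\e_i|_{A_j}\approx|\e_1|_{A_j}\,|\e_2|_{A_j}.
$$
By $(E2)$, norms and dual norms grow by a factor $\lesssim2^L$ from $j$ to $j+1$. If $j$ is even, the norm of $\e_2$ grows by a factor $\approx2^{4L/5}$. So in that case the norm of $\e_1$ grows by a factor $\lesssim2^{L/5}$. Multiplying over all $j$, we obtain
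$$
2^{8lL/5}\approx\frac{|\e_1|_{A_{2l}}}{|\e_1|_{A_0}}\leq C^l\,2^{6lL/5}.
$$
This is false when $L$ is large in terms of $n$ and $\Lambda$. \qed

\subsection{Proof of Theorem \ref{bodies}}

We refer to \cite{Schneider} for the facts about $S_V$ used below.

\noindent$(1)\Rightarrow(2)$: Let $F$ be half the square of the Minkowski functional of $V$. Then $F^*=h^2/2$, where $h$ is the support function of $V$. For a Borel set $\omega\subseteq\mathbb S^{n-1}$, the sector $B=\{t\nu/h(\nu):t_1\leq t\leq t_2,\ \nu\in\omega\}$ satisfies
$$
|B|=\frac{t_2^n-t_1^n}{n}\int_\omega h^{-n}\,d\nu,\qquad\mu_{F^*}(B)=\frac{t_2^n-t_1^n}{n}\int_\omega h\,dS_V .
$$
So $F^*\in\M_n(\Lambda)$ for some $\Lambda$. Then $\nabla F$ is the inverse of the homeomorphism $\nabla F^*$, and $F\in\M_n(\Lambda)$ too. By homogeneity $F$ extends the jet \eqref{cone}, and Theorem \ref{main} applies.

\medskip
\noindent$(2)\Rightarrow(1)$: Fix a unimodular field on the cone $E$, and a point $y_0\in K$. Constants may now depend also on $A_{\{0,y_0\}}$. If $y\in K$ and $y\in e$, the pair $e'=\{y,(1+\delta_e)y\}$ has $\delta_{e'}=\delta_e$, $v_{e'}=y$ and $p_{e'}=G(y)$. Hence
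\begin{equation}\label{radial}
|y|_{A_e}\leq M^2,\qquad|G(y)|^*_{A_e}\leq M^2 .
\end{equation}
This holds trivially for $y=0$ as well.

Let $E'\subseteq K\cup\{0\}$ be a finite set containing $0$ and $y_0$. Let $F$ be the function built from $E'$ in Steps 1--4 of Section 2, and put $V=\{F\leq1/2\}$. By \eqref{F}, $F\approx\rho_0^2$. So \eqref{R} gives uniform bounds for $F$ on bounded sets, and shows that $V$ lies between two fixed balls centered at $0$. On $\partial V$ we have $\langle\nabla F(z),z\rangle\geq1/2$, and therefore $|\nabla F|\approx1$.

Let $z\in\partial V\setminus E'$ and $y=\pi(z)$. Then $|z-y|_{A_z}=\rho(z)\leq\rho_0(z)\lesssim1$. The bounds \eqref{radial} pass to the weighted mean $A_z$. Together with \eqref{F}, they give $|z|_{A_z}\lesssim1$ and $|\nabla F(z)|^*_{A_z}\lesssim1$. The product of these two numbers is at least $1/2$, so $|\nabla F(z)|^*_{A_z}\approx1$. The Gauss curvature of $\partial V$ at $z$ is therefore
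$$
\frac{\det D^2F(z)\,\big\langle D^2F(z)^{-1}\nabla F(z),\nabla F(z)\big\rangle}{|\nabla F(z)|^{n+1}}\approx1 .
$$
Each of the finitely many remaining boundary points has a single normal. So $S_V$ lies between two fixed positive multiples of the spherical measure. Moreover, each $y\in E'\cap K$ lies on $\partial V$ and has outer normal $N(y)$.

Finally, let $E'$ increase to $K\cup\{0\}$. By Blaschke's selection theorem, a subnet of these bodies converges. Surface area measures are weakly continuous, so the limit body satisfies $(1)$. \qed

\end{document}
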